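\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptionA*}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\def\p{\partial}
\def\a{\alpha}
\def\O{\Omega}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the $W^{1,p}$ thresholds]
{A short proof of the geometric $W^{1,p}$ thresholds for the stationary linearized Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Hsia, Kawagoe and Su solved the incoming boundary value problem for the stationary linearized Boltzmann equation on small convex domains in $W^{1,p}$ for $1\le p<2$, and for $1\le p<3$ when the boundary has positive Gaussian curvature. They also showed that both ranges are optimal. We give a short, self-contained proof of their full theorem. One weighted convolution inequality controls the interior term and the boundary term for every $p$. A commutator identity removes the velocity derivative from the iteration. One smooth boundary datum, concentrated at small velocities, gives both counterexamples without any explicit formula for the collision kernel.
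\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

The regularity of solutions to the Boltzmann equation in a bounded domain is limited by trajectories that graze the boundary. Such trajectories can carry discontinuities into a non-convex domain \cite{Kim}, whereas first derivatives can be estimated in a strictly convex one \cite{GKTT}. For the stationary linearized equation, Chen, Hsia, Kawagoe and Su \cite{CHKS} found that the integrability of these derivatives also distinguishes flat boundaries from curved ones. The purpose of this article is to give a simpler proof of their theorem.

Throughout, $\O\subset\R^3$ is a bounded convex domain with $C^2$ boundary, outward unit normal $n$, surface measure $d\Sigma$ and diameter $d$. The problem is
\begin{equation} \label{BVP}
\begin{cases}
v\cdot\nabla_x f=Lf &\mbox{in }\O\times\R^3,\\
f=g &\mbox{on }\Gamma^-:=\{(z,v)\in\p\O\times\R^3\mid n(z)\cdot v<0\}.
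\end{cases}
\end{equation}
For the existence theory of stationary solutions we refer to \cite{EGKM}. Under positive Gaussian curvature, fractional regularity of every order below one was proved in \cite{CCHS}, and $H^1$ solutions on small domains were constructed in \cite{CCHKS}. After \cite{CHKS}, solutions of the nonlinear problem in $W^{1,p}$, $p<3$, were obtained on small positively curved domains \cite{CHKS2}, and then without smallness of the domain \cite{CHK}. These two works require pointwise bounds on the derivatives of the data. Kawagoe \cite{Kaw} treated fractional regularity without a curvature condition. To our knowledge, the argument of \cite{CHKS} is the only earlier proof of Theorem \ref{main} below.

The hypothesis on the collision operator is that of \cite{CHKS}. It covers the hard sphere model.

\begin{assumptionA*}
We have $Lf=-\nu f+Kf$ with $Kf(x,v)=\int_{\R^3}k(v,v^*)f(x,v^*)\,dv^*$. For some $0<\rho<1$, $0\le\gamma\le1$ and $\nu_0,\nu_1>0$,
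\begin{gather*}
\nu_0(1+|v|)^\gamma\le\nu(v)\le\nu_1(1+|v|)^\gamma,\qquad |\nabla\nu(v)|\lesssim(1+|v|)^{\gamma-1},\\
|k(v,v^*)|+\frac{|v-v^*|}{1+|v|}\,|\nabla_vk(v,v^*)|\lesssim\frac{E_\rho(v,v^*)}{|v-v^*|(1+|v|+|v^*|)^{1-\gamma}},
\end{gather*}
where
\[
E_\rho(v,v^*):=\exp\left[-\frac{1-\rho}{4}\left(|v-v^*|^2+\frac{(|v|^2-|v^*|^2)^2}{|v-v^*|^2}\right)\right].
\]
\end{assumptionA*}

Derivatives are taken in the weak sense. Constants implied by $\lesssim$ may depend on the constants in Assumption A and on the exponents $p,\a$ below, but never on $\O$.

For $x\in\O$ and $v\ne0$, put $\tau(x,v):=\inf\{s>0\mid x-sv\notin\O\}$ and $q(x,v):=x-\tau(x,v)v$. As in \cite{CHKS}, a solution of \eqref{BVP} means a solution of
\begin{equation} \label{IE}
f=Jg+S_\O Kf,
\end{equation}
where
\[
Jg(x,v):=e^{-\nu(v)\tau(x,v)}g(q(x,v),v),\qquad
S_\O F(x,v):=\int_0^{\tau(x,v)}e^{-\nu(v)s}F(x-sv,v)\,ds.
\]
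For $1\le p\le\infty$ and $\a\ge0$, the space $L^p_\a$ is defined by the norm
\[
\|f\|_{p,\a}:=\|e^{\a|v|^2}f\|_{L^p(\O\times\R^3)},
\]
and $W^{1,p}_\a$ consists of those $f$ for which $f$, $\nabla_xf$ and $\nabla_vf$ lie in $L^p_\a$.

\begin{theorem}[\cite{CHKS}] \label{main}
Let $L$ satisfy Assumption A and let $0\le\a<(1-\rho)/2$.
\begin{enumerate}
\item[(i)] For each $1\le p<2$ there is $\epsilon=\epsilon(p,\a)>0$ with the following property. On every bounded convex $C^2$ domain with $\diam(\O)<\epsilon$, problem \eqref{BVP} has a unique solution in $W^{1,p}_\a$ if and only if $Jg\in W^{1,p}_\a$.
\item[(ii)] Among domains whose boundary has positive Gaussian curvature, the same holds for each $1\le p<3$.
\item[(iii)] Both ranges are optimal, in the sense of Lemmas \ref{opt2} and \ref{opt3}.
\end{enumerate}
\end{theorem}

We now outline the proof. From here on, Assumption A and the condition $0\le\a<(1-\rho)/2$ are in force. Set
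\[
c:=\frac{1-\rho}{4}-\frac{\a}{2}>0,\qquad \phi(w):=e^{-c|w|^2},\qquad \kappa(w):=\frac{\phi(w)}{|w|},\qquad \hat v:=\frac{v}{|v|}.
\]
After conjugation by the Gaussian weight, $K$ is dominated by convolution with $\kappa$. Our main tool is an inequality of Hardy type for this convolution, with an arbitrary angular weight.

\begin{lemma} \label{hardy}
Let $1\le p<3$ and $r:=\max\{p,2\}$. For nonnegative measurable functions $b$ on $S^2$ and $H$ on $\R^3$,
\[
\left\|\frac{b(\hat v)}{|v|}\,(\kappa*H)(v)\right\|_{L^p(\R^3)}\lesssim\|b\|_{L^r(S^2)}\|H\|_{L^p(\R^3)}.
\]
\end{lemma}

The choice $b=1$ shows that $S_\O K$ has norm $\lesssim d$ on $L^p_\a$. Differentiation produces the boundary operator
\[
BF(x,v):=\frac{n(q)}{n(q)\cdot v}\,e^{-\nu(v)\tau(x,v)}F(q,v),\qquad q=q(x,v),
\]
in which $F(q,v)$ is the trace of $F(\cdot,v)$.

\begin{lemma} \label{deriv}
Suppose that $F\in W^{1,1}(\O\times\{|v|<R\})$ for every $R$. Then $u:=S_\O F$ has the same property, and
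\begin{align}
\nabla_xu&=S_\O\nabla_xF+BF, \label{dx}\\
\nabla_vu&=S_\O(\nabla_vF-\nabla_xu-u\nabla\nu). \label{dv}
\end{align}
\end{lemma}

There is no boundary term in \eqref{dv}. We can therefore solve \eqref{IE} in a space involving only $\nabla_x$, and recover $\nabla_v$ afterwards.

The geometry enters through $B$. For $z\in\p\O$, let $S^2_z:=\{\omega\in S^2\mid n(z)\cdot\omega<0\}$. For $\omega\in S^2_z$, put
\[
N(z,\omega):=|n(z)\cdot\omega|,\qquad \ell(z,\omega):=\sup\{t>0\mid z+t\omega\in\O\},
\]
so that $\ell$ is the length of the chord from $z$ in the direction $\omega$. Define
\begin{equation} \label{Lambda}
b_z(\omega):=\left(\frac{\ell(z,\omega)}{N(z,\omega)^{p-1}}\right)^{1/p},\qquad
\Lambda_p(\O):=\sup_{z\in\p\O}\|b_z\|_{L^r(S^2)},
\end{equation}
where $b_z=0$ outside $S^2_z$ and $r=\max\{p,2\}$. Lemma \ref{hardy} with $b=b_z$ bounds $BK$, and this leads to the following criterion.

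\begin{lemma} \label{criterion}
For each $1\le p<3$ there is $\epsilon=\epsilon(p,\a)>0$ such that the equivalence in Theorem \ref{main}\,{\rm (i)} holds whenever $d<\epsilon$ and $\Lambda_p(\O)<\infty$.
\end{lemma}

Statement (i) then follows from $\ell\le d$, and statement (ii) from the bound $\ell\le C(\O)N$ on a positively curved boundary. Statement (iii) consists of the next two lemmas.

\begin{lemma} \label{opt2}
Let $1\le p<2$. There is a datum $g=g(v)\in C_c^\infty(\R^3)$ such that, on every $\O$ of sufficiently small diameter whose boundary contains a planar disc, problem \eqref{BVP} has a solution in $L^2_\a\cap W^{1,p}_\a$ which is not in $W^{1,2}_\a$. Such domains exist.
\end{lemma}

\begin{lemma} \label{opt3}
Let $2\le p<3$. There is a datum $g=g(v)\in C_c^\infty(\R^3)$ such that, on every $\O$ of sufficiently small diameter whose boundary has positive Gaussian curvature, problem \eqref{BVP} has a solution in $L^3_\a\cap W^{1,p}_\a$ which is not in $W^{1,3}_\a$.
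\end{lemma}

These contain the optimality lemmas of \cite{CHKS}, which assert the existence of one such domain and datum for hard spheres. Our datum equals $1$ near $v=0$ and has small support. As a result $Kf$ is uniformly small, and it cannot cancel the singularity that $\nu g$ creates at grazing velocities.

\begin{remark}
We keep the framework of \cite{CHKS}: the splitting \eqref{dx}, integration of the boundary term along chords, and absorption of that term by a trace inequality. The idea of disproving regularity through a lower bound on the boundary term, with the help of an iteration in the supremum norm, is also theirs. The convolution majorant of $k$ appears in \cite{CHKS,Kaw}, and the use of $S_\O$ to absorb growth in $v$ appears in \cite{CHKS2,CHK}. Formula \eqref{dv} is the integrated form of the standard relation $[\nabla_v,v\cdot\nabla_x]=\nabla_x$; compare \cite{GKTT}.

There are three simplifications. First, Lemma \ref{hardy} replaces the family of weighted kernel integrals in \cite{CHKS} and the four separate boundary estimates for $p=1$, $1<p<2$, $p=2$ and $2<p<3$. Caflisch's decay estimate for the kernel and the auxiliary Gaussian weights are no longer needed. Second, the velocity derivative needs neither an iteration nor a boundary estimate of its own. Third, one construction replaces the two counterexamples. It uses no continuity theory, no spatial cutoff and no explicit collision integral.
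\end{remark}

Section \ref{sec:pre} contains the proofs of Lemmas \ref{hardy} and \ref{deriv}. Lemma \ref{criterion} and statement (i) are proved in Section \ref{sec:convex}, statement (ii) in Section \ref{sec:curved}, and statement (iii) in Section \ref{sec:counter}.

\section{Preliminaries} \label{sec:pre}

We begin with elementary bounds for $K$ and $S_\O$. By the arithmetic--geometric mean inequality,
\[
|v|^2-|v^*|^2\le\frac12\left(|v-v^*|^2+\frac{(|v|^2-|v^*|^2)^2}{|v-v^*|^2}\right),
\]
so $e^{\a|v|^2}E_\rho(v,v^*)e^{-\a|v^*|^2}\le\phi(v-v^*)$. Assumption A therefore gives
\begin{equation} \label{kernel}
e^{\a|v|^2}\left(|k(v,v^*)|+\frac{|v-v^*|}{1+|v|}\,|\nabla_vk(v,v^*)|\right)e^{-\a|v^*|^2}\lesssim\kappa(v-v^*).
\end{equation}
If $F$ is extended by zero outside $\O$, then $|S_\O F(x,v)|\le\int_0^{d/|v|}e^{-\nu_0s}|F(x-sv,v)|\,ds$. Minkowski's inequality yields
\begin{equation} \label{Sbound}
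\|S_\O F(\cdot,v)\|_{L^p(\O)}\le\min\left\{\frac1{\nu_0},\frac d{|v|}\right\}\|F(\cdot,v)\|_{L^p(\O)},\qquad 1\le p\le\infty.
\end{equation}
Since $\kappa\in L^1(\R^3)$, both $K$ and $S_\O$ are bounded on $L^p_\a$ for $1\le p\le\infty$.

\begin{proof}[Proof of Lemma \ref{hardy}]
Write $a(v):=b(\hat v)/|v|$ and $\sigma:=r-p$. We first show that
\begin{equation} \label{weight}
\sup_{y\in\R^3}\int_{\R^3}a(v)^p\,\frac{\phi(v-y)}{|v-y|^\sigma}\,dv\lesssim\|b\|_{L^r(S^2)}^p.
\end{equation}
Use polar coordinates and $|v-y|\ge\big||v|-|y|\big|$. Since $-1<2-r\le0$, we obtain, uniformly in $y$,
\[
\int_{\R^3}a(v)^r\phi(v-y)\,dv\le\|b\|_{L^r(S^2)}^r\int_0^\infty t^{2-r}e^{-c(t-|y|)^2}\,dt\lesssim\|b\|_{L^r(S^2)}^r.
\]
For $p\ge2$ this is \eqref{weight}. For $p<2$ it implies \eqref{weight}, because H\"older's inequality bounds the integral there by
\[
\left(\int_{\R^3}a(v)^2\phi(v-y)\,dv\right)^{p/2}\left(\int_{\R^3}\frac{\phi(w)}{|w|^2}\,dw\right)^{1-p/2}.
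\]

Next,
\[
(\kappa*H)(v)^p\lesssim\int_{\R^3}\frac{\phi(v-y)}{|v-y|^\sigma}H(y)^p\,dy.
\]
For $p=1$ the two sides are equal. For $p>1$ this is H\"older's inequality for the measure $\phi(v-y)\,dy$. The complementary integral $\int|w|^{-(p-\sigma)/(p-1)}\phi(w)\,dw$ is finite because $(p-\sigma)/(p-1)=r/(r-1)\le2$. Multiply by $a(v)^p$, integrate in $v$, and apply \eqref{weight}.
\end{proof}

For $1\le p<\infty$, let $X:=\{h\in L^p_\a\mid\nabla_xh\in L^p_\a\}$, and put
\[
\|h\|_{\p}:=\|e^{\a|v|^2}h\|_{L^p(\p\O\times\R^3)}.
\]
The following trace inequality comes from the usual vector field argument; see \cite[Section 1.5]{Gris}. What matters is that $\eta$ does not depend on $\O$.

\begin{lemma} \label{trace}
Let $\eta=2$ if $p=1$, and let $\eta>0$ be arbitrary if $p>1$. Then
\[
\|h\|_\p\le\eta\|\nabla_xh\|_{p,\a}+C(\O,p,\eta)\|h\|_{p,\a},\qquad h\in X.
\]
\end{lemma}

\begin{proof}
Extend $n$ to a $C^1$ vector field $\xi$ on $\overline\O$. After multiplication by a cutoff supported near $\p\O$, we have $|\xi|\le2$. Apply the divergence theorem to $|h(\cdot,v)|^p\xi$, multiply by $e^{p\a|v|^2}$ and integrate in $v$. By H\"older's inequality,
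\[
\|h\|_\p^p\le2p\|h\|_{p,\a}^{p-1}\|\nabla_xh\|_{p,\a}+\|\operatorname{div}\xi\|_{L^\infty(\O)}\|h\|_{p,\a}^p.
\]
This is the assertion for $p=1$. For $p>1$, apply Young's inequality to the product.
\end{proof}

Fix $v\ne0$. By convexity, $n(q(x,v))\cdot v<0$ for every $x\in\O$. Hence $\O$ is parametrized bijectively by $x=z+tv$, where $z\in\p\O$, $n(z)\cdot v<0$ and $0<t<\ell(z,\hat v)/|v|$. In these standard coordinates (compare \cite{CS}) we have $q=z$, $\tau=t$ and $dx=|n(z)\cdot v|\,dt\,d\Sigma(z)$. For $1\le p<\infty$, it follows that
\begin{equation} \label{Bnorm}
\begin{split}
\int_\O|BF(x,v)|^p\,dx
&=\int_{\{n(z)\cdot v<0\}}\frac{|F(z,v)|^p}{|n(z)\cdot v|^{p-1}}\int_0^{\ell(z,\hat v)/|v|}e^{-p\nu(v)t}\,dt\,d\Sigma(z)\\
&\le\int_{\p\O}\left(\frac{b_z(\hat v)}{|v|}\,|F(z,v)|\right)^p d\Sigma(z).
\end{split}
\end{equation}

\begin{proof}[Proof of Lemma \ref{deriv}]
The assertion is local in $v$, so we may assume $F\in W^{1,1}(\O\times\R^3)$. The operator $S_\O$ is bounded on $L^1$. The equality in \eqref{Bnorm} with $p=1$, whose inner integral is at most $1/\nu_0$, and Lemma \ref{trace} show that $B:W^{1,1}\to L^1$ is bounded. It therefore suffices to prove \eqref{dx} and \eqref{dv} for a dense class of $F$; one then passes to the limit in \eqref{dx} first and in \eqref{dv} next. We take $F\in C_c^1(\overline\O\times(\R^3\setminus\{0\}))$. This class is dense, since cutting off a function in $C_c^1(\overline\O\times\R^3)$ on $\{|v|<\delta\}$ changes it by $O(\delta^2)$ in $W^{1,1}$.

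Since $n(q)\cdot v\ne0$, the implicit function theorem shows that $\tau$ is $C^1$ on $\O\times(\R^3\setminus\{0\})$, with
\[
\nabla_x\tau=\frac{n(q)}{n(q)\cdot v},\qquad\nabla_v\tau=-\tau\nabla_x\tau.
\]
As $\nu$ is Lipschitz, $u$ is locally Lipschitz. Differentiating its defining integral gives \eqref{dx} and
\[
\nabla_vu=S_\O\nabla_vF-\int_0^\tau se^{-\nu s}(\nabla_xF+F\nabla\nu)(x-sv,v)\,ds-\tau BF.
\]
Along a ray, $q$ is constant and $\tau(x-sv,v)=\tau(x,v)-s$. Thus $\tau BF=S_\O BF$, and by Fubini's theorem the middle integral equals $S_\O S_\O(\nabla_xF+F\nabla\nu)$. Together with \eqref{dx}, this proves \eqref{dv}.
\end{proof}

\section{Regularity on small convex domains} \label{sec:convex}

In this section we write $T:=S_\O K$ and $\|\cdot\|:=\|\cdot\|_{p,\a}$.

\begin{proof}[Proof of Lemma \ref{criterion}]
For $h\in L^p_\a$, put $H(v):=e^{\a|v|^2}\|h(\cdot,v)\|_{L^p(\O)}$, so that $\|H\|_{L^p(\R^3)}=\|h\|$. By \eqref{kernel} and Minkowski's inequality,
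\begin{align}
e^{\a|v|^2}\|Kh(\cdot,v)\|_{L^p(\O)}&\lesssim(\kappa*H)(v), \label{K0}\\
e^{\a|v|^2}\|\nabla_vKh(\cdot,v)\|_{L^p(\O)}&\lesssim(1+|v|)(\kappa_1*H)(v), \label{K1}
\end{align}
where $\kappa_1(w):=\kappa(w)/|w|$ is integrable. Since $K$ acts only on $v$, it commutes with $\nabla_x$ and with the trace on $\p\O$. In particular, Lemma \ref{deriv} applies to $F=Kh$ whenever $h\in X$.

\smallskip
\emph{Step 1: two applications of Lemma \ref{hardy}.} We claim that, with a constant $C_0$ independent of $\O$,
\begin{equation} \label{two}
\|Th\|\le C_0d\,\|h\|\quad(h\in L^p_\a),\qquad
\|BKh\|\le C_0\Lambda_p(\O)\|h\|_\p\quad(h\in X).
\end{equation}
By \eqref{Sbound} and \eqref{K0}, we have $e^{\a|v|^2}\|Th(\cdot,v)\|_{L^p(\O)}\lesssim d\,|v|^{-1}(\kappa*H)(v)$. Lemma \ref{hardy} with $b=1$ gives the first bound. For the second, put $H_z(v):=e^{\a|v|^2}|h(z,v)|$. By \eqref{Bnorm}, \eqref{kernel} and Lemma \ref{hardy} with $b=b_z$,
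\[
\|BKh\|^p\lesssim\int_{\p\O}\left\|\frac{b_z(\hat v)}{|v|}\,(\kappa*H_z)\right\|_{L^p(\R^3)}^pd\Sigma(z)\lesssim\Lambda_p(\O)^p\|h\|_\p^p.
\]

\emph{Step 2: $T$ is a contraction on $X$.} Take $\epsilon:=1/(24C_0)$ and let $d<\epsilon$. Then $\|Th\|\le\frac14\|h\|$. Moreover, Lemma \ref{trace} holds with some $\eta$ satisfying $C_0\Lambda_p(\O)\eta\le\frac14$. For $p>1$, this is because $\eta$ is arbitrary and $\Lambda_p(\O)$ is finite. For $p=1$, it is because $\eta=2$ and $\Lambda_1(\O)\le\sqrt{2\pi}\,d\le3d$. By \eqref{dx} we have $\nabla_xTh=T\nabla_xh+BKh$, and hence
\[
\|\nabla_xTh\|\le\tfrac12\|\nabla_xh\|+M\|h\|
\]
for some $M>0$, which may depend on $\O$. The norm $\|h\|_X:=\|\nabla_xh\|+4M\|h\|$ makes $X$ a Banach space, and
\[
\|Th\|_X\le\tfrac12\|\nabla_xh\|+2M\|h\|=\tfrac12\|h\|_X.
\]

\emph{Step 3: $T$ maps $X$ into $W^{1,p}_\a$.} For $h\in X$, formula \eqref{dv} reads
\[
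\nabla_vTh=S_\O\nabla_vKh-S_\O\big(\nabla_xTh+(Th)\nabla\nu\big).
\]
The last term lies in $L^p_\a$, since $Th\in X$ and $\nabla\nu$ is bounded. The first term on the right lies in $L^p_\a$ by \eqref{Sbound}, \eqref{K1} and Young's convolution inequality, because
\[
(1+|v|)\min\{\nu_0^{-1},d/|v|\}\le\nu_0^{-1}+d.
\]

Now suppose that $Jg\in W^{1,p}_\a$. By Step 2, equation \eqref{IE} has exactly one solution $f\in X$. By Step 3, $f=Jg+Tf\in W^{1,p}_\a$. Conversely, if $f\in W^{1,p}_\a$ solves \eqref{IE}, then $Jg=f-Tf\in W^{1,p}_\a$ by Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (i)}]
In spherical coordinates with axis $-n(z)$,
\begin{equation} \label{angle}
\int_{S^2_z}N(z,\omega)^{-\beta}\,d\omega=2\pi\int_0^1t^{-\beta}\,dt,
\end{equation}
which is finite exactly when $\beta<1$. For $1\le p<2$ we have $r=2$ and $b_z^2\le d^{2/p}N^{-2(p-1)/p}$, with $2(p-1)/p<1$. Hence $\Lambda_p(\O)<\infty$, and Lemma \ref{criterion} applies.
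\end{proof}

\section{Regularity on small convex domains of positive Gaussian curvature} \label{sec:curved}

Curvature is needed only for the following chord bound. It is \cite[Proposition 5.9]{CCHS}, and we include a proof for completeness.

\begin{lemma} \label{chord}
If $\p\O$ has positive Gaussian curvature, then $\ell(z,\omega)\le C(\O)N(z,\omega)$ for all $z\in\p\O$ and $\omega\in S^2_z$.
\end{lemma}

\begin{proof}
For $y,z\in\p\O$, let $D(y,z):=n(z)\cdot(z-y)\ge0$. Both principal curvatures are positive, and by compactness they have a positive lower bound. Taylor's formula therefore gives $c_0,\delta_0>0$ such that $D(y,z)\ge c_0|y-z|^2$ whenever $|y-z|\le\delta_0$.

Suppose that $D(y,z)=0$ for some $y\ne z$. The segment from $z$ to $y$ then lies in $\overline\O$ and in the supporting plane at $z$, so it lies in $\p\O$. Since $D(\cdot,z)$ vanishes on it, this contradicts the local bound. Thus $D>0$ off the diagonal. By compactness, $D(y,z)\ge c_1|y-z|^2$ on $\p\O\times\p\O$ for some $c_1>0$. Taking $y=z+\ell\omega$ gives $\ell N\ge c_1\ell^2$.
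\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (ii)}]
Only $2\le p<3$ remains. Here $r=p$, and Lemma \ref{chord} gives $b_z^p\le C(\O)N^{-(p-2)}$. By \eqref{angle}, $\Lambda_p(\O)<\infty$, so Lemma \ref{criterion} applies. In particular, $\epsilon$ does not depend on the curvature.
\end{proof}

\section{Construction of counterexamples} \label{sec:counter}

Both examples follow from one proposition. For $1<m<\infty$, set
\[
I_m(\O):=\int_{\p\O}\int_{S^2_z}\frac{\ell(z,\omega)}{N(z,\omega)^{m-1}}\,d\omega\,d\Sigma(z).
\]

\begin{proposition} \label{bump}
Let $1\le p<3$. There are $\epsilon'>0$ and $g=g(v)\in C_c^\infty(\R^3)$ with the following property. Suppose that $d<\epsilon'$, that $\Lambda_p(\O)<\infty$, and that $I_m(\O)=\infty$ for some $m>p$. Then \eqref{BVP} has a solution $f\in L^m_\a\cap W^{1,p}_\a$ with $\nabla_xf\notin L^m(\O\times\R^3)$. In particular, $f\notin W^{1,m}_\a$.
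\end{proposition}

\begin{proof}
Let $0<\delta<1$ be a number to be fixed below. Choose a smooth $g$ with $0\le g\le1$, $g(v)=1$ for $|v|\le\delta$, and $g(v)=0$ for $|v|\ge2\delta$. Take $\epsilon'$ no larger than the $\epsilon$ in the proof of Lemma \ref{criterion}.

\smallskip
\emph{Step 1: existence.} Since $g$ does not depend on $x$,
\begin{equation} \label{Jg}
Jg=g-S_\O(\nu g).
\end{equation}
By \eqref{Bnorm}, and because $p\le r$ and $p<3$,
\[
\|B(\nu g)\|_{p,\a}^p\lesssim\int_{\p\O}\|b_z\|_{L^p(S^2)}^p\,d\Sigma(z)\int_0^{2\delta}t^{2-p}\,dt<\infty.
\]
The function $\nu g$ is Lipschitz with compact support. Thus \eqref{dx} and then \eqref{dv} show that $S_\O(\nu g)\in W^{1,p}_\a$, and so $Jg\in W^{1,p}_\a$. Lemma \ref{criterion} provides a solution $f\in W^{1,p}_\a$. By \eqref{two}, it equals $\sum_{i\ge0}(S_\O K)^iJg$ in $L^p_\a$.

\smallskip
\emph{Step 2: $Kf$ is uniformly small.} By \eqref{kernel}, \eqref{Sbound}, and \eqref{weight} with $p=1$ and $b=1$, every $G\in L^\infty_\a$ satisfies
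\[
\|KS_\O G\|_{\infty,\a}\lesssim d\,\|G\|_{\infty,\a}\sup_v\int_{\R^3}\frac{\kappa(v-v^*)}{|v^*|}\,dv^*\lesssim d\,\|G\|_{\infty,\a}.
\]
Decrease $\epsilon'$ so that $KS_\O$ has norm at most $1/2$ on $L^\infty_\a$. Since $Kf=\sum_{i\ge0}(KS_\O)^iKJg$ and $0\le Jg\le g$,
\[
\|Kf\|_{\infty,\a}\le2\|KJg\|_{\infty,\a}\lesssim\sup_v\int_{\{|v^*|<2\delta\}}\frac{dv^*}{|v-v^*|}\lesssim\delta^2.
\]
Fix $\delta$, independently of $\O$, so that $\|Kf\|_{\infty,\a}\le\nu_0/2$. Equation \eqref{IE} now gives $f\in L^\infty_\a\cap L^p_\a\subset L^m_\a$.

\smallskip
\emph{Step 3: the singularity.} Let $F:=Kf-\nu g$. By \eqref{Jg} we have $f=g+S_\O F$, so \eqref{dx} gives
\[
\nabla_xf=S_\O K\nabla_xf+BF.
\]
If $\nabla_xf$ were in $L^m(\O\times\R^3)$, then so would be $BF$, since $S_\O$ and $K$ are bounded on that space. However, Step 2 gives $F\le-\nu_0/2$ for $|v|<\delta$, and the trace of $F$ inherits this bound. Integrate the equality in \eqref{Bnorm}, with exponent $m$, over $\delta/2<|v|<\delta$. There $t\le2d/\delta$ and $\nu$ is bounded, so the exponential has a positive lower bound. Consequently, for some $c_2>0$,
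\[
\|BF\|_{L^m(\O\times\R^3)}^m\ge c_2\,I_m(\O)=\infty.
\]
Hence $\nabla_xf\notin L^m(\O\times\R^3)$.
\end{proof}

\subsection{A counterexample for $p=2$}

\begin{proof}[Proof of Lemma \ref{opt2}]
We have $\Lambda_p(\O)<\infty$ by Section \ref{sec:convex}. Let $z_0$ be the center of a planar disc in $\p\O$. For small $R>0$, the set $\O\cap\{|x-z_0|<2R\}$ is a half ball. Thus $\ell(z,\cdot)\ge R$ on $S^2_z$ for all $z\in\p\O$ with $|z-z_0|<R$. By \eqref{angle} with $\beta=1$, we get $I_2(\O)=\infty$, and Proposition \ref{bump} applies with $m=2$.

For an example, take a small dilate of
\[
\left\{x\in\R^3\;\middle|\;x_1^2+\max\{x_2^2+x_3^2-1,0\}^3<1\right\}.
\]
This is a bounded sublevel set of a convex $C^2$ function at a level above its minimum, so it is a convex $C^2$ domain. Its boundary contains the disc $\{x_1=1,\ x_2^2+x_3^2<1\}$.
\end{proof}

\subsection{A counterexample for $p=3$}

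\begin{proof}[Proof of Lemma \ref{opt3}]
We have $\Lambda_p(\O)<\infty$ by Section \ref{sec:curved}. Since $\p\O$ is $C^2$, each $z\in\p\O$ lies on the boundary of a ball contained in $\O$, of radius $R_z>0$, say. Comparing chords gives $\ell(z,\omega)\ge2R_zN(z,\omega)$, that is, $\ell N^{-2}\ge2R_zN^{-1}$. By \eqref{angle} with $\beta=1$, we get $I_3(\O)=\infty$, and Proposition \ref{bump} applies with $m=3$.
\end{proof}

Any sufficiently small ball is an example for Lemma \ref{opt3}. This establishes statement (iii), and with it Theorem \ref{main}.

\end{document}
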